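# The dimension threshold for additivity violation of random quantum channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large the input of a Haar random channel must be for the channel and its complex conjugate to violate additivity of minimum output entropy. Let $l,k,n$ be the input, output and environment dimensions, with $k(\log k)^{\omega(1)}\le n=o(k^3)$. The sharp threshold is
$$l_*=\frac{k^2}{\log\min\{n/k,\;k^3/n\}} .$$
Above it, violation is typical up to $l=(1-\varepsilon)kn$. Below it, additivity holds exactly and every minimizing pure input is a product. For $n\gtrsim k^3$ the threshold has order $n/k$. In the regime $l=an$, this replaces Fukuda's condition $k^2=O(n)$ by the optimal condition $k^2\le(1-\varepsilon)\,l\log k$.

## 1 Preliminary

### 1.1 Introduction

The *minimum output entropy* of a quantum channel is $S_{\min}(\Phi)=\min_\rho S(\Phi(\rho))$, where $S$ is the von Neumann entropy. Hastings [Ha] found channels with
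$$S_{\min}(\Phi\otimes\bar\Phi)<S_{\min}(\Phi)+S_{\min}(\bar\Phi),\tag{1.1}$$
using the conjugate pair and the Bell input of Hayden and Winter [HW]. By [Sh2], the Holevo capacity is then not additive either.

Several proofs of (1.1) for Haar random channels followed [FKM, BH, FK, ASW]. Fukuda [Fu] obtained it for $l=an$ with any fixed $a>0$, provided $k^2=O(n)$ and $k$ is large. For fixed $k$ and $n\to\infty$, Belinschi, Collins and Nechita [BCN] reached $k=183$, which was lowered to $182$ in [LLNW]. The finite-size estimates of Collins and Parraud [CP] require $n\gg k^3$. Other constructions now give deterministic examples [LW], unbounded gaps [Wa] and small explicit examples [Fa].

These results give sufficient conditions for (1.1). A necessary condition requires control of every entangled input. In that direction, Gour and Friedland [GF] proved local additivity, Montanaro [Mo] proved a weak form of additivity for random channels, and special families of inputs were treated in [CFN, FN]. To our knowledge, no threshold for (1.1) was known.

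In this paper we locate the threshold. The violation side needs sharper one-channel estimates than those of [Fu], but most of the work lies in the converse. We first show that a global minimizer for two channels is either a product or highly entangled. We then show that no highly entangled input does essentially better than the Bell state.

The main theorem is in Section 2, and the estimates behind it are in Section 3. Section 4 compares the methods with earlier ones, and Section 5 lists the cases left open.

### 1.2 Channel

A vector $x\in\mathbb C^k\otimes\mathbb C^n$ is identified with a $k\times n$ matrix $X$. An $l$-dimensional subspace $E$, with projection $P_E$, defines the channel $\Phi_E(xx^*)=XX^*$ for $x\in E$. Its conjugate is $\bar\Phi_E=\Phi_{\bar E}$. Output and environment are interchangeable, so we take $k\le n$. Put
$$N=kn,\qquad t=l/N,\qquad \delta=k/n,$$
$$\Delta_1=\log k-S_{\min}(\Phi_E),\qquad \Delta_2=2\log k-S_{\min}(\Phi_E\otimes\bar\Phi_E).$$
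Then $\operatorname{gap}(E)=\Delta_2-2\Delta_1\ge0$, and (1.1) means $\operatorname{gap}(E)>0$.

Throughout, $k\to\infty$ and
$$\frac{\log(n/k)}{\log\log k}\to\infty .\tag{1.2}$$
Thus every positive power of $\delta$ is eventually smaller than every negative power of $\log k$. Condition (1.2) holds, for example, if $n\ge k^{1+\eta}$ with $\eta>0$ fixed. "W.h.p." means with probability tending to one, $c$ and $C$ are positive absolute constants, and $h$ is the binary entropy. The norms $\|\cdot\|,\|\cdot\|_1,\|\cdot\|_2$ are the operator, trace and Hilbert–Schmidt norms. The labels (A1)–(A5) refer to the appendix.

Unless stated otherwise, a *Gaussian* matrix has independent centered complex Gaussian entries of variance $1/N$. We realize the Haar random subspace $E$ as the range of a Gaussian $N\times l$ matrix $G$, and put $V=G(G^*G)^{-1/2}$. By (A3), $\|G-V\|\le C\sqrt t$ w.h.p. when $l\to\infty$. A bound for all vectors of $E$ or $E\otimes\bar E$ may be proved after enlarging $E$ to a Haar random subspace of higher dimension.

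For a matrix $Z$ with $q$ rows, at least $q$ columns and singular values $s_1\ge\dots\ge s_q$, let
$$d(Z)^2=\sum_i(s_i-q^{-1/2})^2,\qquad \|Z\|_{(r)}^2=\sum_{i\le r}s_i^2,\qquad \Delta(Z)=\log q-S\!\left(ZZ^*/\|Z\|_2^2\right).$$
Here $d(Z)$ is the distance from $Z$ to the maximally entangled unit vectors, and $\|\cdot\|_{(r)}$ is a norm.

For two channels, call the outputs $B_1,B_2$ and the environments $F_1,F_2$. The quantities $d$, $\|\cdot\|_{(r)}$, $\Delta$ and the output $\rho(\Psi)$ of a vector $\Psi$ always refer to the cut $B_1B_2:F_1F_2$. We also write $\Psi$ as an $N\times N$ matrix through $x\otimes\bar y\mapsto xy^*$. Then $E\otimes\bar E$ consists of the matrices $GMG^*$ with $M$ of size $l\times l$. We call a nonzero $\Psi$ **flat** if this $N\times N$ matrix satisfies
$$\|\Psi\|^2\le\tfrac12\delta^{1/3}\|\Psi\|_2^2 .$$

## 2 Additivity violation and its threshold

We begin with the Bell state bound of [HW], in essentially the form used in [Fu].

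**Lemma 2.1.** *For every $E$, $\Delta_2\ge t\log_+(k^2t)-t$. If $t\ge k^{-2}$, then also $S_{\min}(\Phi_E\otimes\bar\Phi_E)\le h(t)+2(1-t)\log k$.*

*Proof.* The unit vector $P_E/\sqrt l$ has overlap $\sqrt t$ with $I_N/\sqrt N$, which is a product across $B_1B_2:F_1F_2$. So its output has an eigenvalue $p\ge t$, and entropy at most $h(p)+(1-p)\log(k^2-1)$. This expression decreases for $p\ge k^{-2}$. Finally,
$$\log q-h(p)-(1-p)\log(q-1)\ge s\log_+(qs)-s\qquad(0\le s\le p),\tag{2.1}$$
because the left side is the binary relative entropy of $p$ with respect to $1/q$. ∎

The next lemma separates the bulk of the spectrum from the large eigenvalues.

**Lemma 2.2.** *Let $\|Z\|_2=1$ and $z_i=\sqrt q\,s_i$. Then $\Delta(Z)\le d(Z)^2(2+\log z_1^2)$. If $\theta\ge0$ and $\frac1q\sum_{z_i>1+\theta}(z_i-1)^2\le w$, then*
$$\Delta(Z)\le(2+2\theta)\,d(Z)^2+2w+\int_1^{\max(1,qw)}\min\{w,\|Z\|_{(r)}^2\}\,\frac{dr}r .$$

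*Proof.* We have $\Delta(Z)=\frac1q\sum(z_i^2\log z_i^2-z_i^2+1)$. By Taylor's formula at $1$, the $i$th summand is at most $(z_i-1)^2(2+\log_+z_i^2)$. This gives the first bound.

If $z_i\le1+\theta$, then $\log_+z_i^2\le2\theta$. Otherwise $i(z_i-1)^2\le qw$, so $\log z_i^2\le2+\log_+(qw/i)$. Write the last logarithm as $\int_1^{\max(1,qw)}1_{i\le r}\,dr/r$, and use $(z_i-1)^2/q\le s_i^2$ for these indices. ∎

**Theorem 2.3 (Main theorem).** *Assume (1.2), fix $\varepsilon\in(0,1)$, and let $E$ be Haar random.*

*(a) Suppose $n=o(k^3)$. Put $L=\log\min\{n/k,k^3/n\}$ and $l_*=k^2/L$.*

- *If $l\le(1-\varepsilon)l_*$, then w.h.p. $\operatorname{gap}(E)=0$, and every pure input minimizing the output entropy of $\Phi_E\otimes\bar\Phi_E$ is a product.*
- *If $(1+\varepsilon)l_*\le l\le(1-\varepsilon)kn$, then w.h.p. $\operatorname{gap}(E)>0$.*
- *If $l=O(l_*)$, then w.h.p. $\operatorname{gap}(E)=\frac kn\big[(l/l_*-1)_++o(1)\big]$.*

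*(b) Suppose $n\ge\gamma k^3$ with $\gamma>0$ fixed. There are constants $c_1>0$ and $C_1=C_1(\gamma,\varepsilon)$ such that w.h.p. $\operatorname{gap}(E)=0$ if $l\le c_1n/k$, and w.h.p. $\operatorname{gap}(E)>0$ if $C_1n/k\le l\le(1-\varepsilon)kn$.*

*Proof.* We may pass to subsequences when separating cases. For $0<s\le1$ put
$$\phi(s)=\log_+(k^2s)-2\log_+(ks)=\log_+\min\{k^2s,1/s\}.$$
This function is unimodal and $1$-Lipschitz in $\log s$. In case (a), $\phi(\delta)=L\to\infty$ and $l/l_*=tL/\delta$.

*Violation.* Lemma 2.1 and Theorem 3.2(i) give, w.h.p.,
$$\operatorname{gap}(E)\ge t\phi(t)-(1+o(1))\delta-C\sqrt{t\delta}-Ct\ge t(\phi(t)-C_\varepsilon)-(1+\varepsilon/2)\delta.\tag{2.2}$$
In case (a) let $t_0=(1+\varepsilon)\delta/L$, so that $\phi(t_0)\sim L$. In case (b) let $t_0=C_1/k^2$ with $C_1=\max\{e^{C_\varepsilon+2},1/\gamma\}$. In both cases the right side of (2.2) is positive at $t_0$ for large $k$. It increases on $[t_0,t_1]$, where $t_1=e^{-C_\varepsilon-2}$, because $\phi\ge C_\varepsilon+2$ there. For $t_1\le t\le1-\varepsilon$, Lemma 2.1 and Theorem 3.2(iii) give $\operatorname{gap}(E)\ge h(t)-o(1)>0$.

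*Additivity in (a).* Let $l=O(l_*)$. Then $t=o(\delta)$ and $t\phi(t)=tL+o(\delta)$. By Theorem 3.5, w.h.p. every minimizer is a product or flat. By Theorems 3.9 and 3.2(ii), w.h.p. every flat $\Psi\in E\otimes\bar E$ satisfies
$$\Delta(\Psi)-2\Delta_1\le tL-\delta+o(\delta).$$
If $l\le(1-\varepsilon)l_*$, the right side is negative. So no minimizer is flat, and the first claim follows. In general we get $\operatorname{gap}(E)\le(tL-\delta)_++o(\delta)$. The first inequality in (2.2) gives the matching lower bound when $l\ge l_*$.

*Additivity in (b).* Let $K$ be a large absolute constant. Suppose first that $n\ge Kk^3$ and $l\le n/(Kk)$. Apply Lemma 3.1(i), after enlarging $E$ to dimension $\lfloor n/(Kk)\rfloor$. It shows that all outputs are within Hilbert–Schmidt distance $\frac14k^{-3/2}$ of $I/k$. Hence Lemma 3.10 applies.

Suppose instead that $n\le Kk^3$ and $l\le c_1n/k$. Then $k^2t\le c_1$ and $t\le c_1K\delta$. For small $c_1$, Theorems 3.9 and 3.2(ii) give $\Delta(\Psi)\le\delta/2<2\Delta_1$ for all flat $\Psi$. Theorem 3.5 finishes the proof. ∎

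**Corollary 2.4.** *Assume (1.2) and $l\sim an$ with $a>0$ fixed. W.h.p. additivity is violated if $k^2\le(1-\varepsilon)l\log k$, and it holds exactly if $k^2\ge(1+\varepsilon)l\log k$.*

*Proof.* We may assume that $\log n/\log k$ has a limit $\alpha\in[1,\infty]$. If $\alpha=2$, then $L\sim\log k$. If $\alpha<2$, then $l=o(k^2/\log k)$, which is $o(l_*)$. If $\alpha>2$, then $l\gg k^2+n/k$. Apply Theorem 2.3 in each case. ∎

**Remark 2.5.** The environment may be much smaller than $k^2$. For $n=k^{1+\eta}$ with $0<\eta\le1$, violation begins at $l\sim k^2/(\eta\log k)$. The upper end $(1-\varepsilon)kn$ is also correct to first order: if $l>(k-1)(n-1)$, then $E$ contains a product vector and $\operatorname{gap}(E)=0$.

## 3 Technical part

For independent Gaussian $k\times n$ matrices $g_i$, Wick's formula gives
$$\mathbb E\operatorname{Tr}(g_ig_j^*g_pg_q^*)=\tfrac1k1_{i=j}1_{p=q}+\tfrac1n1_{i=q}1_{j=p}.\tag{3.1}$$

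### 3.1 One channel

Call a unit vector $x_0$ *regular* if
$$\max_i|\sqrt k\,s_i(X_0)-1|\le C\sqrt\delta,\qquad d(X_0)^2=(\tfrac14+o(1))\delta,$$
where $o(1)$ is a fixed, sufficiently slow null sequence.

A uniform unit vector is regular w.h.p. Indeed, for a Gaussian $g$, the first condition follows from (A3). The variable $\frac1k\|kgg^*-I\|_2^2$ has mean $\delta$ by (3.1), and variance $O(\delta^2/k^2)$ by the Gaussian Poincaré inequality. Normalizing $g$ changes it by a factor $1+o(\sqrt\delta)$.

Regular vectors satisfy
$$\Delta(X_0)=(\tfrac12+o(1))\delta,\qquad \|X_0X_0^*-I/k\|_1\ge c\sqrt\delta,\tag{3.2}$$
by Taylor expansion and by $\|A\|_1\ge\|A\|_2^2/\|A\|$.

**Lemma 3.1.** *If $l\to\infty$, the following hold w.h.p.*

*(i) Every unit $x\in E$ is within $C\sqrt t$ of a regular vector. Consequently $\|XX^*-I/k\|_2\le C\sqrt{(\delta+t)/k}+Ct$.*

*(ii) For all projections $P$ on $\mathbb C^k$ and $Q$ on $\mathbb C^n$ of ranks $p,q\le k$, the projection $\Pi=I-P^\perp\otimes Q^\perp$ satisfies*
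$$\|\Pi V\|\le\sqrt t+C\sqrt{(p+q\log k)/k}.$$
*In particular, $\|X\|_{(r)}\le\sqrt t+C\sqrt{r/k}$ for every unit $x\in E$ and every $r$.*

*Proof.* For (i), apply (A1) to the distance from the set of regular vectors, whose median is zero.

For (ii), fix $\Pi\neq0$. Its rank is at most $(p+q)n$, and $\|\Pi V\|$ is the maximum of $\|P_E\xi\|_2$ over unit vectors $\xi$ in its range. By unitary invariance we may regard $E$ as fixed and this range as random. The mean of $\|P_E\xi\|_2$ is at most $\sqrt t$. So by (A1) the bound fails with probability at most $\exp(-C'n(p+q\log k))$, where $C'$ grows with $C$.

The pairs $(P,Q)$ have a $1/k$-net in operator norm of size $\exp(C(pk+qn)\log k)$. Since $k\log k\le n$, a union bound over the net and the ranks concludes the proof. ∎

**Theorem 3.2.** *The following hold w.h.p.*

*(i) If $l\to\infty$, then $\Delta_1\le(\frac12+o(1))\delta+t\log_+(kt)+C\sqrt{t\delta}+Ct$.*

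*(ii) If $t\le\delta$, then $\Delta_1\ge(\frac12-o(1))\delta+t\log_+(kt)-t$.*

*(iii) If $t$ stays in a compact subinterval of $(0,1)$, then $S_{\min}(\Phi_E)\ge(1-t)\log k+h(t)-o(1)$.*

*Proof.* (i) Let $x\in E$ be a unit vector and take $x_0$ from Lemma 3.1(i). Let $z_i,z_i^0$ be their singular values multiplied by $\sqrt k$. Mirsky's inequality gives $\frac1k\sum(z_i-z_i^0)^2\le Ct$. If $z_i>1+\delta^{1/4}$, then $z_i-1\le2(z_i-z_i^0)$. So Lemma 2.2 applies with $\theta=\delta^{1/4}$ and $w=Ct$.

We have $d(X)\le(\frac12+o(1))\sqrt\delta+C\sqrt t$. By Lemma 3.1(ii), the integral in Lemma 2.2 is at most $t\log_+(kt)+Ct$. This proves (i).

(ii) If $l\le n$, then $\log_+(kt)=0$, and we apply (3.2) to one fixed input.

Otherwise let $u$ be the unit vector along $G^*(e_1\otimes e_1)$, and let $x=Gu$. W.h.p. $|X_{11}|^2=t(1+O(l^{-1/3}))$ and $\|X\|_2^2=1+O(\sqrt t)$. The other entries of $X$ are independent Gaussians. So the first diagonal entry $p$ of the normalized output satisfies $t(1-o(1/\log k))\le p=o(1)$.

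Pinching with respect to $e_1e_1^*$ does not decrease entropy. Applying (3.2) to the last $k-1$ rows, we bound the output entropy by
$$h(p)+(1-p)\big(\log(k-1)-(\tfrac12-o(1))\delta\big).$$
Now use (2.1).

(iii) Here constants may depend on the interval. Put $r=\lfloor k/\log^5k\rfloor$ and $\eta=\log^{-2}k$. For a fixed unit vector $\xi$,
$$P_E\xi=t_\xi\xi+\sqrt{t_\xi(1-t_\xi)}\,\zeta,$$
where $\mathbb E|t_\xi-t|\le N^{-1/2}$ and $\zeta$ is uniform on the sphere of $\xi^\perp$. Thus the distance from $P_E\xi-t\xi$ to $\sqrt{t(1-t)}$ times the set of maximally entangled unit vectors has mean $o(\eta)$.

This distance is $2$-Lipschitz in $\xi$ and in the Haar unitary generating $E$. Unit vectors of Schmidt rank at most $r$ have a $1/k$-net of size $\exp(Crn\log k)$. By (A2), w.h.p. the distance is at most $C\eta$ for all such vectors.

Given a unit $x\in E$, write $x=\sqrt y\,\xi+\sqrt{1-y}\,x'$, where $\xi$ is the normalized sum of the first $r$ Schmidt terms. Lemma 3.1(ii) gives $y\le t+C\eta$. Put $\varphi=\|X'\|_1/\sqrt k\le1$. Since $\|X\|_1/\sqrt k\le\sqrt{r/k}+\sqrt{1-y}\,\varphi$,
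$$(1-t)\sqrt y=\langle x,P_E\xi-t\xi\rangle\le\sqrt{t(1-t)(1-y)}\,\varphi+C\eta .$$
Squaring gives $t(1-y)(1-\varphi^2)\le t-y+C\eta$.

Also $d(X')^2=2-2\varphi$ and $\|X'\|^2\le C/r$. Hence Lemma 2.2 gives $\Delta(X')\le C(t-y+C\eta)\log\log k$. Therefore
$$S(XX^*)\ge h(y)+(1-y)(\log k-\Delta(X'))\ge(1-t)\log k+h(y)+\tfrac12(t-y)\log k-o(1).$$
The right side is concave in $y$. Evaluating it at $y=0$ and $y=t+C\eta$ proves (iii). ∎

### 3.2 A minimizer is a product or flat

Write $P_X$ for the support projection of $X^*X$. The next lemma is deterministic.

**Lemma 3.3.** *Suppose that $\|X'P_X\|_2^2\le\kappa\le\frac12$ for all orthonormal $x,x'\in E$. Let*
$$\psi=\sqrt\lambda\,x\otimes y+\sqrt{1-\lambda}\,z,\qquad0<\lambda<1,$$
*minimize the output entropy on $E\otimes\bar E$, where $x,y,z$ are unit vectors and $z\in(E\cap x^\perp)\otimes(\bar E\cap y^\perp)$. Let $\tau_1$ be the marginal of $z$ on $B_1$. Then*
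$$\lambda\,\|XX^*-\tau_1\|_1\le C\kappa\sqrt{\log(k/\kappa)} .$$

*Proof.* Let $\rho,\sigma,\tau$ be the outputs of $\psi$, $x\otimes y$ and $z$, and put $S_0=S(\rho)$. Minimality gives $S(\sigma),S(\tau)\ge S_0$. The $B_1$ marginal of $\rho-\tau$ is $\lambda(XX^*-\tau_1)$. So it suffices to bound $\|\rho-\tau\|_1$, and we may assume $\rho\ne\tau$.

For $0<\eta<1$, obtain $\rho_\eta$ from $\rho$ by replacing its zero eigenvalues with $\eta$. Put $H=(-\log\rho_\eta-S_0)\otimes I$. Entropy is a $C^1$ function of the input vector, because $s^2\log s^2$ is even and $C^1$. Stationarity therefore says that $H\psi$ is orthogonal to $E\otimes\bar E$. Define
$$a=\langle x\otimes y,H(x\otimes y)\rangle,\qquad b=\langle z,Hz\rangle,\qquad w=\langle x\otimes y,Hz\rangle .$$
Pairing $H\psi$ with $x\otimes y$ and with $z$ gives
$$|w|^2=ab,\qquad\lambda a=(1-\lambda)b.\tag{3.3}$$
Moreover $a\ge D(\sigma\|\rho_\eta)$ and $b\ge D(\tau\|\rho_\eta)$, where $D$ is relative entropy. In particular, $b$, and hence $a$, stays away from zero as $\eta\to0$.

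Let $Z$ be the $k^2\times n^2$ matrix of $z$. Take the polar decomposition $X\otimes Y=\sigma^{1/2}U$, so that $U^*U=P_X\otimes P_Y$, and put $K=ZU^*$. Then $KK^*\le\tau$. The hypothesis bounds the norms of the two maps $x'\mapsto X'P_X$ and $y'\mapsto Y'P_Y$, so
$$e:=\|K\|_2^2\le\kappa^2 .$$

On the support of $\sigma$, $\log\sigma$ is a sum of two one-channel operators. The orthogonality conditions on $z$ therefore give $\operatorname{Tr}(\sigma^{1/2}(\log\sigma)K)=0$. Diagonalize $\sigma=\sum\sigma_ie_ie_i^*$ with $\sigma_i>0$, and $\rho_\eta=\sum\rho_jf_jf_j^*$. With $\ell_{ij}=\log(\sigma_i/\rho_j)$, we obtain
$$w=\sum_{i,j}\ell_{ij}\sqrt{\sigma_i}\,\langle e_i,f_j\rangle\langle f_j,Ke_i\rangle .$$

Every real $\ell$ satisfies
$$\ell^2\le(\ell-1+e^{-\ell})(2+\ell_+).$$
For $\ell\le0$ this is Taylor's inequality, and for $\ell\ge0$ it is $\tanh(\ell/2)\le\ell/2$. We also have $(\ell_{ij})_+\le-\log\rho_j$ and
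$$\sum_{i,j}\sigma_i|\langle e_i,f_j\rangle|^2(\ell_{ij}-1+e^{-\ell_{ij}})\le D(\sigma\|\rho_\eta)-1+\operatorname{Tr}\rho_\eta\le a+k^2\eta .$$
Cauchy–Schwarz and (3.3) now give
$$ab\le(a+k^2\eta)\big(2e-\operatorname{Tr}KK^*\log\rho_\eta\big).$$

Divide by $a$ and write $\tau-KK^*=(1-e)\tau'$, where $\tau'$ is a state. Since $\eta\log\eta\to0$, letting $\eta\to0$ yields
$$-(1-e)\operatorname{Tr}\tau'\log\rho\le S_0+2e\le S(\tau)+2e .$$
But $S(\tau)\le(1-e)S(\tau')+2e\log k+h(e)$. Hence $D(\tau'\|\rho)\le C\kappa^2\log(k/\kappa)$. Pinsker's inequality and $\|\tau-\tau'\|_1\le2e$ finish the proof. ∎

**Lemma 3.4.** *There is $c_0\in(0,1)$ such that, if $l\le c_0k^2$ and $n\le k^4$, the following hold w.h.p.*

*(i) $\|X'P_X\|_2^2\le C\delta\log k$ for all orthonormal $x,x'\in E$.*

*(ii) $\|XX^*-\Phi_E(\mu)\|_1\ge c\sqrt\delta$ for all unit $x\in E$ and all states $\mu$ on $E\cap x^\perp$.*

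*Proof.* We may take $l=\lfloor c_0k^2\rfloor$, so that $t\le c_0\delta$.

(i) For fixed orthonormal $u,u'\in\mathbb C^l$, stack $Gu$ and $Gu'$ into a Gaussian $2k\times n$ matrix $Z$. Its distance to $\{Z_0:Z_0Z_0^*=I_{2k}/k\}$ has mean square at most $k\,\mathbb E\|ZZ^*-I/k\|_2^2=4\delta$.

Apply (A2) on a $1/N$-net of pairs $(u,u')$, of size $\exp(Cl\log k)$, and then replace $G$ by $V$. W.h.p., for all orthonormal $x,x'\in E$, the stacked matrix of $X,X'$ is within $\beta=C\sqrt{\delta\log k}$ of such a $Z_0$. Let $X_0,X_0'$ be the blocks of $Z_0$. Since $P_X$ has rank at most $k$,
$$\|X_0P_X\|_2^2+\|X_0'P_X\|_2^2\le1=\|X_0\|_2^2 .$$
Thus $\|X_0'P_X\|_2\le\|X_0P_X^\perp\|_2\le\beta$, and so $\|X'P_X\|_2\le2\beta$.

(ii) Let $u_0$ run over a $\frac14$-net of the sphere of $\mathbb C^l$, and let $Y$ be the matrix of $Gu_0$. Put $A=YY^*-\|Y\|_2^2I/k$, and let $T$ be the traceless part of $\operatorname{sgn}A$. Then $\|T\|\le2$. By Lemma 3.1(i) and (3.2),
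$$b:=\operatorname{Tr}TYY^*=\|A\|_1\ge c\sqrt\delta-C\sqrt t .$$

Condition on $Gu_0$, with $\|Gu_0\|_2\le2$. For a fixed unit $u'\perp u_0$, the vector $Gu'$ is still Gaussian. The variables $\langle Gu',(T\otimes I)Gu'\rangle$ and $\langle Gu',(T\otimes I)Gu_0\rangle$ are centered. By Bernstein's inequality and the Gaussian tail bound, each exceeds $s\le1$ in modulus with probability at most $Ce^{-cNs^2}$.

Take $s=C\sqrt t$ and a union bound over $u_0$ and a $\frac14$-net of vectors $u'$. After replacing $G$ by $V$, we get w.h.p., for every $u_0$,
$$\|V^*(T\otimes I)V-b\,u_0u_0^*\|\le C\sqrt t .$$

Given $x=Vu$, choose $u_0$ within $\frac14$ of $u$. Every unit $u'\perp u$ satisfies $|\langle u,u_0\rangle|^2-|\langle u',u_0\rangle|^2\ge\frac12$. Therefore $\operatorname{Tr}T(XX^*-\Phi_E(\mu))\ge b/2-C\sqrt t$. This proves (ii) when $c_0$ is small. ∎

**Theorem 3.5.** *If $l\le c_0k^2$ and $n\le k^4$, then w.h.p. every pure minimizer in $E\otimes\bar E$ is a product or flat.*

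*Proof.* Let $\lambda<1$ be the largest squared Schmidt coefficient of a minimizer across the two inputs. Lemmas 3.3 and 3.4 give $\lambda\le C\sqrt\delta\log^{3/2}k$. By (1.2), this is eventually at most $\frac12\delta^{1/3}$. ∎

### 3.3 Flat inputs

In Lemmas 3.6–3.8 assume $k^2/\log^2k\le l\le c_0k^2$ and $n\le k^4$. Put $\Lambda=\log^{32}k$. Fix an integer $1\le R\le k^2/\Lambda$ and put $m=\Lambda R/k$.

For $s\in\{B_1,F_1,B_2,F_2\}$, let $\|\cdot\|_{1,s}$ be the trace norm across the cut separating $s$ from the other three systems. Define a norm by
$$\mathcal M_R(\Psi)=\min\Big\{\|\Psi_0\|_{(R)}+m^{-1/2}\sum_s\|\Psi_s\|_{1,s}\;:\;\Psi=\Psi_0+\sum_s\Psi_s\Big\}.$$
It is invariant under taking the adjoint of the $N\times N$ matrix.

In an optimal decomposition, let $P_s$ project onto the first $\lfloor m\rfloor$ Schmidt vectors of $\Psi_s$ on the system $s$. Then $\|P_s^\perp\Psi_s\|_2\le m^{-1/2}\|\Psi_s\|_{1,s}$. Local contractions do not increase $\|\cdot\|_{(R)}$, so
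$$\|\Theta\Psi\|_{(R)}\le\mathcal M_R(\Psi),\qquad\text{where }\Theta=\bigotimes_sP_s^\perp .\tag{3.4}$$

**Lemma 3.6.** *With probability at least $1-e^{-k}$, we have $\|G\|\le2$, and every $N\times l$ matrix $v$ satisfies $\mathcal M_R(vG^*)\le C\|v\|_2/\log^2k$.*

*Proof.* Regard $v$ as a vector in $B_1\otimes F_1\otimes\mathbb C^l$, with marginals $v_B$ and $v_F$ on the first two factors. Put
$$\nu(v)=(R/k)^{1/4}\big(\|v_B\|_2^2+\|v_F\|_2^2\big)^{1/4}.$$
This is a norm, and $\nu(v)\le(2k)^{1/4}\|v\|_2$. We work on the event $\|G\|\le2$, which fails with probability at most $2e^{-cN}$.

*Step 1.* First replace $F_1$ by $\mathbb C^k$, so that $v$ is a $k^2\times l$ matrix. For fixed $v$, (3.1) gives
$$\mathbb E\operatorname{Tr}\rho(vG^*)^2=\|v_B\|_2^2/k+\|v_F\|_2^2/n .$$
Hence $\mathbb E\|vG^*\|_{(R)}\le\nu(v)$.

Consider the matrices $v$ of rank at most $r$ with $\|v\|\le r^{-1/2}$. For each of them, $\|vG^*\|_{(R)}$ is $r^{-1/2}$-Lipschitz in $G$. They have a $1/N$-net of size $\exp(Crk^2\log k)$. By (A2), outside probability $e^{-k^2}$, for every $r$ all these matrices satisfy
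$$\|vG^*\|_{(R)}\le\nu(v)+C\sqrt{\delta\log k}.$$

Split a general unit $v$ into dyadic blocks of its singular value decomposition. Each of the $O(\log k)$ blocks is of the above form, and its marginals are dominated by those of $v$. Consequently, for all $v$,
$$\|vG^*\|_{(R)}^2\le C\log^3k\,\big(\nu(v)^2+\delta\|v\|_2^2\big).\tag{3.5}$$

*Step 2.* Return to $F_1=\mathbb C^n$ and let $\|v\|_2\le1$. Let $J$ be an independent $k\times n$ complex Gaussian matrix with entry variance $1/k$, acting on $F_1$. Then $\mathbb EJ^*J=I$ and $\mathbb E(J^*J)^{\otimes2}=I+\mathrm{swap}/k$. Therefore
$$\mathbb E_J\,\rho((Jv)G^*)=\rho(vG^*),\qquad\mathbb E_J\,\nu(Jv)^4\le\nu(v)^4+2R/k^2 .$$
The sum of the $R$ largest eigenvalues is convex. Averaging (3.5) thus gives
$$\|vG^*\|_{(R)}^2\le C\log^3k\,\big((\nu(v)^4+2/\Lambda)^{1/2}+\delta\big).\tag{3.6}$$

*Step 3.* Put $m'=m/\sqrt\Lambda$. Let $P$ and $Q$ project onto the first $\lfloor m'\rfloor$ eigenvectors of $v_B$ and $v_F$. Write
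$$v=Pv+P^\perp Qv+P^\perp Q^\perp v .$$
The first two terms have rank at most $m'$ across the $B_1$ and $F_1$ cuts, respectively. Each contributes at most $2\sqrt{m'/m}=2\Lambda^{-1/4}$ to $\mathcal M_R(vG^*)$.

Both marginals of the third term have operator norm at most $1/m'$. So for that term $\nu^4\le2\Lambda^{-1/2}$, and (3.6) completes the proof. ∎

An optimizing input depends on $G$. The next lemma lets us blur its Schmidt bases and still recover the output by averaging.

**Lemma 3.7.** *For $l\ge4$ there are a random unitary $W\in\mathcal U(l)$ and a real random variable $w$ with $|w|\le10$ such that:*

1. *$\mathbb EW=qI$ with $q\ge\frac14$;*
2. *$\mathbb E[wWAW^*]=A$ for all $A$;*
3. *for every $r$, the first $r$ columns of $W$ have density at most $e^{72lr}$ with respect to a uniform orthonormal frame.*

*Proof.* Let $\mu$ have density $Z^{-1}\exp(18\,l\operatorname{Re}\operatorname{Tr}W)$ with respect to Haar measure. By (A4), the set $\|W-I\|\le\frac14$ has Haar measure at least $9^{-2l^2}$. Hence $\log Z\ge9l^2$. Nonnegativity of relative entropy then gives $\mathbb E_\mu\operatorname{Re}\operatorname{Tr}W\ge l/2$.

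The measure $\mu$ is invariant under unitary conjugation and under adjoints. So $\mathbb E_\mu W=q_1I$ with $q_1\ge\frac12$, and
$$\mathbb E_\mu WAW^*=q_2A+(1-q_2)\frac{\operatorname{Tr}A}lI,\qquad q_2=\frac{\mathbb E_\mu|\operatorname{Tr}W|^2-1}{l^2-1}\ge\frac15 .$$

Any two $r$-frames are related by a unitary $O$ with $\operatorname{rank}(O-I)\le2r$. Left multiplication by $O$ changes $\operatorname{Tr}W$ by at most $4r$. This proves property 3 for $\mu$.

Now toss a fair coin. On heads, draw $W$ from $\mu$ and set $w=2/q_2$. On tails, draw $W$ from Haar measure and set $w=2(1-1/q_2)$. All three properties follow. ∎

**Lemma 3.8.** *With probability at least $1-1/k$, the following holds for every $M$ with $\|M\|_2=1$ and $\|M\|^2\le\delta^{1/3}$. The vector $\Psi^\circ=GMG^*-\frac{\operatorname{Tr}M}NI_N$ satisfies*
$$d(\Psi^\circ)^2\le Ct,\qquad\mathcal M_R(\Psi^\circ)\le C\Big(\frac{\sqrt R}k+\frac{\sqrt t}{\log^2k}\Big).\tag{3.7}$$

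*Proof.* Let $\Omega$ be any event determined by $G$ with $\Pr\Omega\ge1/k$, and let $M=M(G)$ be any measurable admissible choice. We prove (3.7) in conditional expectation $\mathbb E_\Omega$, with absolute constants. This suffices: take $\Omega$ to be the event that (3.7) fails with a much larger constant, and $M$ to be a witness of the failure.

Put $\rho_0(\Psi)=\rho(\Psi)-I/k^2$. For Hermitian $A$ of size $k^2$, define
$$\mathcal H(A)=k^{-2}\operatorname{Tr}\big(\sqrt{I+k^4A^2}-I\big).$$
This function is convex and even, and $\mathcal H(sA)\le\max(1,s^2)\mathcal H(A)$. Comparing eigenvalues one at a time shows that
$$c\,d(\Psi)^2\le\mathcal H(\rho_0(\Psi))\le C\,d(\Psi)^2 .\tag{3.8}$$

*Step 1: decoupling.* Let $G'$ be an independent copy of $G$, and put $G_\pm=(G\pm G')/\sqrt2$. Then
$$2G_+MG_-^*=\Psi^\circ-GMG'^*+G'MG^*-\Big(G'MG'^*-\frac{\operatorname{Tr}M}NI_N\Big).$$
Given $G$, the last three terms are centered and mutually uncorrelated. The last has mean output $I/k^2$. Hence
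$$\Psi^\circ=2\,\mathbb E[G_+MG_-^*\mid G],$$
$$\rho_0(\Psi^\circ)=\mathbb E\big[4\rho_0(G_+MG_-^*)-\rho_0(GMG'^*)-\rho_0(G'MG^*)\mid G\big].$$
By Jensen's inequality and (3.8), it suffices to bound the $\mathbb E_\Omega$-expectations for $G_1MG_2^*$, where $(G_1,G_2)$ is one of these three pairs. Before conditioning on $\Omega$, each pair consists of independent Gaussian matrices.

*Step 2: smoothing.* Take a singular value decomposition $M=U_1AU_2^*$ with $A=\operatorname{diag}(a_1\ge\dots\ge a_l)$. Let $(W_1,w_1)$ and $(W_2,w_2)$ be fresh independent copies from Lemma 3.7. Put
$$X=G_1U_1W_1,\qquad Y=G_2U_2W_2,\qquad\tilde\Psi=XAY^* .$$
Averaging over these copies gives
$$\mathbb E\tilde\Psi=q^2G_1MG_2^*,\qquad\mathbb E[w_1w_2\,\rho_0(\tilde\Psi)]=\rho_0(G_1MG_2^*).$$
By Jensen's inequality again, it suffices to bound the expectations for $\tilde\Psi$.

*Step 3: transport.* Round $A$ to a point $\hat A$ in a $1/N$-net of the admissible decreasing diagonal matrices. The net has size at most $(3N)^l$.

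Multiplying $G_1,G_2$ by independent uniform frames produces independent Gaussian columns. By property 3, the first $r$ columns of $X$ and $Y$ therefore have joint density at most $e^{144lr}$ relative to Gaussian measure.

Condition on $\Omega$ and on a value of $\hat A$, and let $p$ be the probability of this event. The density bound becomes $e^{144lr}/p$. Now apply (A5) successively to the pairs of columns $(X_i,Y_i)$, each conditioned on the preceding pairs. This couples $X,Y$ to independent Gaussian matrices $g,g'$. By the chain rule for relative entropy, simultaneously for all $r$,
$$\sum_{i\le r}\mathbb E\big(\|X_i-g_i\|_2^2+\|Y_i-g_i'\|_2^2\big)\le144\,tr+\frac{\log(1/p)}N .$$

Sum by parts with the decreasing weights $\hat a_i^2$, and then average over $\hat A$. The mean of $\log(1/p)$ is at most $Cl\log k$, and $\hat a_1^2\le\delta^{1/3}$. Hence
$$\mathbb E_\Omega\big(\|(X-g)\hat A\|_2^2+\|(Y-g')\hat A\|_2^2\big)\le144\,t+C\delta^{1/3}t\log k\le Ct .$$
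Given $\Omega$, the pair $(g,g')$ is Gaussian and independent of $\hat A$. With $v=XA-g\hat A$ and $v'=(Y-g')\hat A$, we have
$$\tilde\Psi=g\hat Ag'^*+vY^*+gv'^*,\qquad\mathbb E_\Omega\big(\|v\|_2^2+\|v'\|_2^2\big)\le Ct .\tag{3.9}$$

*Step 4: conclusion.* By (3.1),
$$\mathbb E_\Omega\,d(g\hat Ag'^*)^2\le k^2\,\mathbb E_\Omega\|\rho_0(g\hat Ag'^*)\|_2^2=\delta^2+2\delta\,\mathbb E_\Omega\sum_i\hat a_i^4\le3\delta^{4/3}\le\frac t{\log^4k}.$$
Also $\mathcal M_R(\Psi)\le\|\Psi\|_{(R)}\le\sqrt R/k+d(\Psi)$ for every $\Psi$.

The event in Lemma 3.6 is invariant under right multiplication by unitaries. So it holds for both $Y$ and $g$, outside conditional probability $(k+1)e^{-k}$. The exceptional part is negligible by Cauchy–Schwarz, since all the relevant moments are polynomially bounded in $k$.

On the good event, apply Lemma 3.6 to the last two terms of (3.9), and use that $d$ is $1$-Lipschitz. This gives both required expectation bounds. ∎

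**Theorem 3.9.** *If $l\le c_0k^2$ and $n\le k^4$, then w.h.p. all flat $\Psi\in E\otimes\bar E$ satisfy*
$$\Delta(\Psi)\le Ct\big(1+\log_+(k^2t)\big)+o(\delta).\tag{3.10}$$
*If also $n=o(k^3)$ and $l=O(k^2/L)$, then w.h.p. they all satisfy*
$$\Delta(\Psi)\le t\log_+(k^2t)+o(\delta).\tag{3.11}$$

*Proof.* Suppose first that $l\ge k^2/\log^2k$. Scale $\Psi=GMG^*$ so that $\|M\|_2=1$. Then $\|\Psi\|_2=1+O(\sqrt t)$ and $\|M\|^2\le\delta^{1/3}$. Put
$$f=|\operatorname{Tr}M|^2/l\in[0,1],\qquad\Psi=\Psi^\circ+\beta,\qquad\beta=\frac{\operatorname{Tr}M}NI_N .$$
Then $\|\beta\|_2^2=tf$, so Lemma 3.8 gives $d(\Psi/\|\Psi\|_2)^2\le Ct$. Lemma 2.2 with $\theta=0$ yields
$$\Delta(\Psi)\le Ct+\int_1^{\max(1,Ck^2t)}\min\Big\{Ct,\frac{\|\Psi\|_{(r)}^2}{\|\Psi\|_2^2}\Big\}\frac{dr}r .\tag{3.12}$$
This proves (3.10). For smaller $l$, enlarge $E$ to dimension $\lceil k^2/\log^2k\rceil$. Then (3.12) gives $\Delta(\Psi)=o(\delta)$, which proves both claims in that range.

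It remains to prove (3.11) for $l\ge k^2/\log^2k$. Apply (3.4) to $\Psi^\circ$, and write $\Theta=\Pi_1^\perp\otimes\Pi_2^\perp$ with $\Pi_j$ acting on $B_jF_j$. In the decomposition $\Psi=\Theta\Psi^\circ+\Theta\beta+(I-\Theta)\Psi$, the last two terms are orthogonal. Therefore
$$\|\Psi\|_{(R)}\le\mathcal M_R(\Psi^\circ)+\big(tf+\|\Pi_1\Psi\|_2^2+\|\Pi_2\Psi\|_2^2\big)^{1/2}.$$

If $R<k/\Lambda$, then $m<1$ and $\Pi_1=\Pi_2=0$.

If $R\le k^2t/\Lambda^2$, then $m\le kt/\Lambda$. Lemma 3.1(ii) gives $\|\Pi_1G\|\le\sqrt t\,(1+C\log^{-2}k)$. By (A3), w.h.p. every column of $G$ has norm at most $2/\sqrt k$ as a $k\times n$ matrix. Hence $\|\Pi_1G\|_2^2\le8ml/k$. Splitting $M$ into its traceless and scalar parts gives
$$\|\Pi_1\Psi\|_2\le\|G\|\Big(\sqrt{1-f}\,\|\Pi_1G\|+\sqrt{f/l}\,\|\Pi_1G\|_2\Big)\le\sqrt t\,\big(\sqrt{1-f}+C\log^{-2}k\big).$$
The same bound holds for $\Pi_2$.

With $\epsilon_R=C\big(\sqrt{R/(k^2t)}+\log^{-2}k\big)$, Lemma 3.8 now gives
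$$\frac{\|\Psi\|_{(R)}}{\sqrt t\,\|\Psi\|_2}\le\begin{cases}\sqrt f+\epsilon_R,&R<k/\Lambda,\\[2pt] \sqrt{2-f}+\epsilon_R,&R\le k^2t/\Lambda^2 .\end{cases}\tag{3.13}$$
We use this for at most two deterministic values of $R$.

Suppose $n\le k^{5/2}$. Then $\log\Lambda=o(L)$ by (1.2), so $t\log\Lambda=o(\delta)$. Take
$$R_2=\lfloor k^2t/\Lambda^2\rfloor,\qquad R_1=\min\{R_2,\lfloor k/(2\Lambda)\rfloor\}.$$
Then $1\le R_1\le R_2\le R_1^2$. Splitting the integral (3.12) at $R_1$ and $R_2$, we get
$$\Delta(\Psi)\le t\big[f\log R_1+(2-f)\log(R_2/R_1)\big]+Ct\log\Lambda\le t\log R_2+o(\delta).$$
The last step uses the identity $f\log R_1+(2-f)\log(R_2/R_1)=\log R_2-(1-f)\log(R_1^2/R_2)$.

Suppose $n>k^{5/2}$. Then $k^2t\le k^3/n=e^L<\sqrt k$. If $k^2t\le2L$, then (3.12) gives $\Delta(\Psi)\le Ct\log L=o(\delta)$. Otherwise take $R=\lfloor k^2t/L\rfloor$ in the first line of (3.13). Then $\epsilon_R=o(1)$, and
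$$\Delta(\Psi)\le(1+o(1))\,t\log R+Ct\log L .$$
Since $t\log R\le tL=O(\delta)$, this proves (3.11). ∎

### 3.4 Very noisy channels

**Lemma 3.10.** *If every output of a channel $\Phi$ is within Hilbert–Schmidt distance $\varrho=\frac14k^{-3/2}$ of $I/k$, then $S_{\min}(\Phi\otimes\bar\Phi)=2S_{\min}(\Phi)$.*

*Proof.* All one-channel outputs have spectrum in $[1/(2k),2/k]$. Let $\rho$ be a two-channel output with marginals $\rho_1,\rho_2$, and put $e=S(\rho_1)-S_{\min}(\Phi)$.

Let $T$ be traceless and Hermitian with $\|T\|_2=1$, and measure the observable $\bar\Phi^*(T)$ on the second input. Its outcomes $b_j$ satisfy $|b_j|\le\varrho$. Let $p_j$ be their probabilities and $\omega_j$ the conditional outputs of the first channel. Strong concavity of entropy on states bounded by $2I/k$ gives
$$e\ge S(\rho_1)-\sum_jp_jS(\omega_j)\ge\frac k4\sum_jp_j\|\omega_j-\rho_1\|_2^2 .$$
Consequently,
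$$\big\|\operatorname{Tr}_2[(I\otimes T)(\rho-\rho_1\otimes\rho_2)]\big\|_2^2=\Big\|\sum_jp_jb_j(\omega_j-\rho_1)\Big\|_2^2\le4\varrho^2e/k .$$
The left side vanishes for $T=I$. Summing over an orthonormal basis gives $\|\rho-\rho_1\otimes\rho_2\|_2^2\le4k\varrho^2e$.

Since $D(\rho\|\sigma)\le\operatorname{Tr}(\rho-\sigma)^2\sigma^{-1}$, the mutual information of $\rho$ is at most $16k^3\varrho^2e=e$. Hence $S(\rho)\ge S(\rho_1)+S(\rho_2)-e\ge2S_{\min}(\Phi)$. ∎

## 4 Earlier proofs and ours

The proofs in [BH, ASW, Fu] bound $\Delta(X)$ by $k\|XX^*-I/k\|_2^2$. This loses a factor two in the bulk and much more at a large eigenvalue. Lemma 2.2 avoids both losses. It is combined with Schechtman's form of Dvoretzky's theorem, which was brought to this problem in [ASW]. To leading order, the threshold is the point where the advantage $t\phi(t)$ of the Bell state equals the bulk deficit $k/n$ of two product outputs.

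Lemma 3.3 is a global, quantitative relative of the local additivity theorem of [GF]. The cancellation of $\log\sigma$ is the familiar reason why products of critical points are critical. The weights $\sigma_i|\langle e_i,f_j\rangle|^2$ are those of Nussbaum and Szkoła [NS].

In Lemma 3.8, Step 1 is standard Gaussian decoupling, and Step 3 follows Talagrand's tensorization argument [Ta]. Randomizing an optimizer to bound its information content is familiar from PAC-Bayesian arguments. Here it removes a logarithmic loss that a fine net would cause, and that loss would be as large as the effect being measured. Conditioning on a measurement in Lemma 3.10 is in the spirit of [Sh1].

## 5 Concluding remark

Theorem 2.3 gives the sharp threshold for every polynomial relation $n=k^\alpha$ with $1<\alpha<3$, and its order for $\alpha\ge3$. It does not settle the following cases.

1. We do not treat $k\le n\le k(\log k)^{O(1)}$, which includes $n=k$.
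2. For $n\gtrsim k^3$, we do not determine the constant in the threshold.
3. We do not resolve the windows $l=(1+o(1))l_*$ and $l=(1-o(1))kn$.

All statements concern one use of $\Phi_E\otimes\bar\Phi_E$. Whether additivity below $l_*$ persists for higher tensor powers is not addressed here.

## Appendix A. Results from asymptotic geometric analysis

**(A1) Dvoretzky's theorem for Lipschitz functions** ([Sc]; [AS, Chapter 7]). Let $f$ be $1$-Lipschitz on the unit sphere of $\mathbb C^N$ and invariant under multiplication by phases. Let $m_f$ be its mean or a median, and let $s\ge C\sqrt{j/N}$. With probability at least $1-e^{-cNs^2}$, we have $|f-m_f|\le s$ on the unit sphere of a Haar random $j$-dimensional subspace.

**(A2) Concentration** ([AS, Chapter 5]; [MM]). Let $f$ be $1$-Lipschitz for the Hilbert–Schmidt norm. Let its argument be a Gaussian matrix with entry variance $1/N$, or a Haar unitary in $\mathcal U(N)$. Then $\Pr\{f>\mathbb Ef+s\}\le e^{-cNs^2}$.

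**(A3) Singular values** ([AS, Chapter 6]; [Ve, Chapter 4]). Let $p\le q$. With probability at least $1-2e^{-cs^2}$, all singular values of a $p\times q$ matrix of independent standard complex Gaussians are within $C\sqrt p+s$ of $\sqrt q$.

**(A4) Nets** ([AS, Chapter 5]). Every subset of the unit ball of a real normed space of dimension $j$ contains a $\theta$-net of size at most $(1+2/\theta)^j$. By factorization, a set of $p\times q$ matrices of rank at most $r$ and norm at most one contains a $\theta$-net of size at most $(C/\theta)^{Cr(p+q)}$ for $0<\theta<1$. This holds for both the operator and the Hilbert–Schmidt norm.

**(A5) Talagrand's transport inequality** [Ta]. Let $\gamma$ be the law of a complex Gaussian vector with independent entries of variance $1/N$. Every probability measure $\mu$ admits a coupling $Z\sim\mu$, $\zeta\sim\gamma$ with $\mathbb E\|Z-\zeta\|_2^2\le D(\mu\|\gamma)/N$.
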